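\documentclass[10pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\PP{\mathbb P}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\eps{\varepsilon}
\def\Der{\operatorname{Der}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\PGL{\operatorname{PGL}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[The Eastwood-Ezhov conjecture]{Hassett-Tschinkel correspondence and the Eastwood-Ezhov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify nondegenerate hypersurfaces in affine $N$-space that have a transitive commutative group of affine transformations, one-dimensional isotropy and parallel affine normals. Eastwood and Ezhov conjectured that the Cayley hypersurface is the only one. This turns out to be true for even $N$ and for $N=3$, and false for every odd $N\ge5$.
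\end{abstract}
\maketitle

\section{Introduction}

This paper deals with nondegenerate hypersurfaces (i.e. those with nondegenerate second fundamental form) in the affine space $\K^N$ that are orbits of commutative groups. Throughout, $\K=\R$ or $\C$, and $N=n+1\ge3$. Let $P_k(x_1,\ldots,x_k)$ be the coefficient of $t^k$ in $\log(1+x_1t+\ldots+x_kt^k)$, so that
$$P_1=x_1,\qquad P_2=x_2-\tfrac12x_1^2,\qquad P_3=x_3-x_1x_2+\tfrac13x_1^3.$$
The equation $P_3=0$ defines Cayley's ruled cubic surface. M.~Eastwood and V.~Ezhov \cite{EE} introduced the \emph{Cayley hypersurface} $\Sigma=\{P_N=0\}\subset\K^N$. It is nondegenerate and has the following properties:
\begin{itemize}
\item[(E1)] $\Sigma$ is an orbit of a connected commutative Lie group of affine transformations;
\item[(E2)] the affine symmetries of $\Sigma$ have one-dimensional isotropy;
\item[(E3)] the affine normals of $\Sigma$ are parallel to each other.
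\end{itemize}
They conjectured that no other nondegenerate hypersurface has these properties \cite[Conjecture 1]{EE}. Y.~Choi and H.~Kim \cite{CK} proved this under the additional assumption that $\Sigma$ is a graph over $\R^n$ and bounds a homogeneous domain. As far as we know, the general case has remained open.

We show that the conjecture holds if $N$ is even or $N=3$, and fails for every odd $N\ge5$, over both fields. For odd $N\ge5$ there are exactly $2\lfloor(N+1)/4\rfloor$ complex hypersurfaces with properties (E1)--(E3), up to affine equivalence. Their equations are given in Theorem~\ref{main}. The smallest counterexample is
\begin{equation}\label{five}
y_2=\frac{y_1^2}{2y_0}+y_0\Bigl(\frac{x_1^2}{2}-x_2\Bigr)
\end{equation}
in $\K^5$. In Section 5 we deduce that the conjecture is true in all dimensions if $\Sigma$ is closed, or if the group in (E1) preserves volume. In particular, the homogeneity of the domain is not needed in the theorem of Choi and Kim.

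The method comes from E.~Sharoyko's work on the quadric \cite{Sh}. There the correspondence of B.~Hassett and Yu.~Tschinkel \cite{HT} turns the ambient space into a local algebra, the hypersurface supplies a bilinear form, and the compatibility of the form with a commutative multiplication determines the algebra. Other projective hypersurfaces with an action of a commutative unipotent group were treated in \cite{AS} and \cite{AZ}. In the latter paper those which are not cones are related to Gorenstein local algebras, and the action is shown to be unique up to equivalence. Local Gorenstein algebras are also recovered from related affine hypersurfaces in \cite{FK}, see also \cite{Is}. The algebra of the Cayley hypersurface appears in \cite{CK}.

In our problem the group need not be unipotent, so the algebra need not be local, and all counterexamples come from non-local algebras. We prove that for $N\ge4$ the hypersurface still determines the multiplication, and we express the dimension of the isotropy through K\"ahler differentials. This also describes all hypersurfaces with $N\ge4$ that satisfy only (E1) and (E2). The last section gives an application to commutative groups of projective transformations.

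We make (E2) precise as follows. Let $\iota(\Sigma)$ be the dimension of the space of affine vector fields that are tangent to $\Sigma$ and vanish at a given point of $\Sigma$. Then (E2) means that $\iota(\Sigma)=1$. For $N\ge4$ this number is also the dimension of the stabilizer of a point in the group of all affine transformations preserving $\Sigma$, see Corollary~\ref{iso}.

\section{Hassett-Tschinkel correspondence}

Here we recall the construction of \cite{HT} and \cite{KL}, in the form adapted to hypersurfaces in \cite{Sh}, \cite{AS}, \cite{AZ}. Then we describe the local algebras that will be needed.

By a \emph{triple} $(R,\eps,\pi)$ we mean a commutative associative unital $\K$-algebra $R$ of dimension $n+2$, a character (unital homomorphism) $\eps:R\to\K$, and a linear form $\pi$ on $R$, such that $\pi(1)=0$ and the bilinear form
$$B(x,y)=\pi(xy)$$
is nondegenerate. An \emph{isomorphism} of triples is an isomorphism of algebras that preserves $\eps$ and preserves $\pi$ up to a scalar. Put
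$$\fm=\ker\eps,\qquad\fa=\fm\cap\ker\pi,\qquad\Sigma(R,\eps,\pi)=\exp\fa\subset1+\fm\cong\K^N.$$
Note that $\ker\pi=\K\cdot1\oplus\fa$ is the orthogonal complement of $1$. Near $1$ the cone over $\Sigma(R,\eps,\pi)$ is given by the equation
\begin{equation}\label{logeq}
\pi(\log z)=0.
\end{equation}

\begin{theorem}\label{corr}
Up to affine equivalence, the nondegenerate hypersurfaces with property {\rm(E1)} are exactly the hypersurfaces $\Sigma(R,\eps,\pi)$, with the group $\exp\fa$ acting by multiplication. In every triple the form $B$ is nondegenerate on $\fa$, and $\fa$ generates $R$.
\end{theorem}

\begin{proof}
Identify $\K^N$ with a hyperplane $\{\eps=1\}$ in $V=\K^{N+1}$. Affine vector fields become linear operators $X$ on $V$ with $\eps\circ X=0$. Let $\fa$ be the Lie algebra of the group in (E1), let $R$ be the unital algebra of operators generated by $\fa$, and fix $o\in\Sigma$.

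A nondegenerate hypersurface spans $V$, and $\Sigma=(\exp\fa)o$, so $Ro=V$. If $xo=0$ for some $x\in R$, then $xV=Rxo=0$. Thus we may identify $V$ with $R$ and $o$ with $1$. Then $\fa$ is the tangent space of $\Sigma$ at $1$. Since $R=\K\cdot1+\fa R$, the kernel of $\eps$ is the ideal $\fa R$, and $\eps$ is a character. Let $\pi$ be a linear form with kernel $\K\cdot1\oplus\fa$.

The expansion $\exp a=1+a+\frac12a^2+\ldots$ shows that $B|_\fa$ is the second fundamental form at $1$. If $\pi(w)\ne0$, then $B$ is nondegenerate on the plane $\langle1,w\rangle$. The orthogonal complement of this plane is a complement to $1$ in $\ker\pi$, so it is isometric to $\fa$. Hence $B$ is nondegenerate on $R$ if and only if it is nondegenerate on $\fa$. This gives both directions of the first statement. Finally, $\pi(\fa^2)\ne0$, so $R=\K\cdot1+\fa+\fa^2$.
\end{proof}

For a finite-dimensional commutative algebra $A$ let $d:A\to\Omega_A$ be the universal derivation, and put
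$$h(A)=\dim\Omega_A/dA.$$

\begin{lemma}\label{dual}
Let $\pi$ be a linear form on $A$ such that the form $\pi(xy)$ is nondegenerate. Then the map $\Der A\to A^*$, $\delta\mapsto\pi\circ\delta$, has kernel of dimension $h(A)$, and its image consists of all forms vanishing on $\ker d$.
\end{lemma}

\begin{proof}
The form $\pi$ identifies the $A$-modules $A$ and $A^*$. Hence
$$\Der A=\Hom_A(\Omega_A,A)\cong\Omega_A^*,$$
where $\delta$ corresponds to the functional $x\,dy\mapsto\pi(x\,\delta y)$. Under this identification our map is the transpose of $d$.
\end{proof}

Recall that a local algebra $A$ with maximal ideal $\fm_A$ and residue field $\K$ is \emph{Gorenstein} if its socle $\{x:x\fm_A=0\}$ is one-dimensional. The form $\pi(xy)$ on $A$ is nondegenerate if and only if $A$ is Gorenstein and $\pi$ is nonzero on the socle. We need two series of such algebras:
$$A_k=\K[t]/(t^k),\quad k\ge1,\qquad\qquad A_{k,l}=\K[s,t]/(st,\ s^k-t^l),\quad2\le k\le l.$$
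Their dimensions are $k$ and $k+l$. In their maximal ideals we use the bases
$$t,\ldots,t^{k-1}\qquad\text{and}\qquad s,\ldots,s^k,\ t,\ldots,t^{l-1}.$$
For $k\ge2$ the \emph{standard form} $\pi_{\rm st}$ on the maximal ideal is the coefficient of $t^{k-1}$, respectively of $s^k$. In these bases the polynomial $\pi_{\rm st}(\log(1+x))$ equals $P_{k-1}(x)$ for $A_k$. For $A_{k,l}$, since $st=0$, it equals
$$P_{k,l}(x_1,\ldots,x_{k+l-1}):=P_k(x_1,\ldots,x_k)+P_l(x_{k+1},\ldots,x_{k+l-1},0).$$

The transitivity in the next lemma is known for graded Gorenstein algebras in general, see \cite{FK}, \cite{Is}. We include a short proof.

\begin{lemma}\label{normal}
Let $A=A_k$ with $k\ge2$, or $A=A_{k,l}$. Then $\ker d=\K\cdot1$. Every linear form on $\fm_A$ that is nonzero on the socle is taken by an automorphism of $A$ to $\pi_{\rm st}$ if $\K=\C$, and to $\pm\pi_{\rm st}$ if $\K=\R$.
\end{lemma}

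\begin{proof}
The algebra $A$ is graded with generators of positive degree. Its Euler derivation vanishes only on constants, so $\ker d=\K\cdot1$. Extend the forms in question to $A$ by $\pi(1)=0$. By Lemma~\ref{dual}, the $\Aut A$-orbit of each of them is open in $\fm_A^*$. These forms make up the complement of a hyperplane. It is connected over $\C$, and over $\R$ it has two components which are exchanged by the change of sign.
\end{proof}

\begin{lemma}\label{small}
Let $A$ be a complex Gorenstein local algebra. Then $h(A)=0$ if and only if $A\cong A_k$ for some $k$, and $h(A)=1$ if and only if $A\cong A_{k,l}$ for some $k,l$.
\end{lemma}

\begin{proof}
Put $e=\dim\fm_A/\fm_A^2$. The exterior derivative gives a linear map $\Omega_A/dA\to\Omega_A^2$. Its composition with
$$\Omega_A^2\to\Omega_A^2\otimes_A\C=\Lambda^2(\fm_A/\fm_A^2)$$
sends $x\,dy$ to $x\wedge y$ for $x,y\in\fm_A$, so it is surjective. Thus $h(A)\ge e(e-1)/2$. If $e\le1$, then $A\cong A_k$ and every $1$-form is exact. It remains to consider $e=2$.

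Write $A=\C[[s,t]]/I$ with $I\subset\fn^2$, where $\fn=(s,t)$. Then $\Omega_A^2\cong\C[[s,t]]/J$, where $J\subset\fn$ is generated by the elements of $I$ and their first partial derivatives. Every $2$-form in two variables is exact, so $h(A)\ge\dim\C[[s,t]]/J$.

Suppose that $h(A)=1$. Then $J=\fn$, so the quadratic parts of the elements of $I$ are not all multiples of one square. They form a linear space, and the sum of the squares of two independent linear forms is nondegenerate. Hence some element of $I$ has a nondegenerate quadratic part. By the Morse lemma we may assume that $st\in I$.

Let $s^k$ and $t^l$ be the last nonzero powers of $s$ and $t$ in $A$. They lie in the socle and so are proportional. Since $I\subset\fn^2$, we have $k,l\ge2$. After rescaling and possibly exchanging the variables, $A$ is a quotient of $A_{k,l}$. The socle $\langle s^k\rangle$ of $A_{k,l}$ survives in $A$, so $A=A_{k,l}$.

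Conversely, in $\Omega_{A_{k,l}}$ the forms $s^i\,ds$ and $t^j\,dt$ are exact. The relation $t\,ds=-s\,dt$ gives $s^2\,dt=t^2\,ds=0$. So $\Omega_A/dA$ is spanned by $s\,dt$, and $h(A_{k,l})=1$.
\end{proof}

\section{Finite-dimensional algebras and symmetries of the hypersurface}

In this section we translate (E2) and (E3) into conditions on the triple. Here and in Section 4 the field is $\C$. Besides $B$ we use the forms
$$T(x,y,z)=\pi(xyz),\qquad B(w)=\pi(w^2),\qquad T(w)=\pi(w^3),\qquad Q(w)=\pi(w^4).$$

The first lemma singles out the algebra that was found for the quadric in \cite{Sh}.

\begin{lemma}\label{quadric}
Let $n\ge3$, and suppose that $B(w)$ divides $T(w)$ as a polynomial on $\ker\pi$. Then $T$ vanishes on $\fa$, and $\Sigma(R,\eps,\pi)$ is a paraboloid.
\end{lemma}

\begin{proof}
There is a linear form $\theta$ on $\ker\pi$ such that on this space
$$T(x,y,z)=\theta(x)B(y,z)+\theta(y)B(x,z)+\theta(z)B(x,y).$$
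Taking $z=1$ we get $\theta(1)=1$. So $\fa_0=\ker\theta$ is a complement to $1$ in $\ker\pi$. On $\fa_0$ the form $B$ is nondegenerate and $T=0$.

If $x,y\in\fa_0$ and $B(x,y)=0$, then $xy$ is orthogonal to $\ker\pi$, that is, $xy\in\C\cdot1$. Let $x\in\fa_0$ be a nonzero isotropic vector. Since $n\ge3$, there is $y\in\fa_0$ orthogonal to $x$ and not proportional to it. In the equality $(x^2)y=(xy)x$ both $x^2$ and $xy$ are scalars, so $x^2=0$. In particular, $\eps(x)=0$. Isotropic vectors span $\fa_0$, hence $\fa_0=\fa$.

The quadratic map $x\mapsto x^2$ on $\fa$ vanishes on the isotropic cone. Therefore there is $\omega\in R$ with $xy=B(x,y)\omega$ for all $x,y\in\fa$, and clearly $\pi(\omega)=1$. Given $x\in\fa$, choose $y\in\fa$ with $B(x,y)=0$ and $B(y)=1$. Then $x\omega=(xy)y=0$. Thus $\exp x=1+x+\frac12B(x)\omega$.
\end{proof}

\begin{prop}\label{rigid}
Let $n\ge3$, and let $\Sigma$, $\Sigma'$ be the hypersurfaces of triples $(R,\eps,\pi)$, $(R',\eps',\pi')$. Let $g:R\to R'$ be a linear isomorphism with $g(1)=1$ that takes the germ at $1$ of the cone over $\Sigma$ to the germ of the cone over $\Sigma'$. Assume that $\eps'\circ g=\eps$, or that $\Sigma$ is not a paraboloid. Then $g$ is an isomorphism of algebras, and $\pi'\circ g$ is proportional to $\pi$.
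\end{prop}

\begin{proof}
Identify $R'$ with $R$ by means of $g$, and denote the second multiplication by $x*y$. The cones have the same tangent space at $1$, so after rescaling $\pi'=\pi$. Let $B',T',Q'$ be the forms of the second multiplication. We proceed in three steps.
\smallskip

a) \emph{Comparison of the equations.} The left-hand sides of the two equations (\ref{logeq}) have the same zero set and the same nonzero differential at $1$. So they differ by a holomorphic factor that equals $1$ at this point. Writing $z=1+w$, we get
$$\pi-\tfrac12B'+\tfrac13T'-\tfrac14Q'+\ldots=(1+\alpha+\varphi+\ldots)\bigl(\pi-\tfrac12B+\tfrac13T-\tfrac14Q+\ldots\bigr),$$
where $\alpha$ is a linear form and $\varphi$ is a quadratic form in $w$. Hence
\begin{gather}
B'=B-2\pi\alpha,\qquad T'=T-\tfrac32\alpha B+3\pi\varphi,\label{BT}\\
Q'=Q-\tfrac43\alpha T+2\varphi B\quad\text{on }\ker\pi.\label{Q}
\end{gather}
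Define $v\in R$ by $\alpha=B(v,\cdot)$. The first equation in (\ref{BT}) means that
\begin{equation}\label{polar}
B'(x,y)=B\bigl(x-\pi(x)v-\alpha(x)1,\ y\bigr).
\end{equation}
Since $B'(1,\cdot)=\pi=B(1,\cdot)$, we have $\pi(v)=\alpha(1)=0$.
\smallskip

b) \emph{The form $\alpha$ is zero.} Let $w\in\ker\pi$ and $u=w*w$. Polarizing the second equation in (\ref{BT}), we obtain
$$B'(u,y)=T'(w,w,y)=B\bigl(w^2-\alpha(w)w-\tfrac12B(w)v+\varphi(w)1,\ y\bigr).$$
Since $\pi(u)=B'(w)=B(w)$, formula (\ref{polar}) gives
$$u-\alpha(u)1=w^2-\alpha(w)w+\tfrac12B(w)v+\varphi(w)1.$$
We have $Q'(w)=B'(u)=B(u-\alpha(u)1)$. Expanding the last expression and using $\pi(1)=\pi(w)=\pi(v)=0$, we find
$$Q'(w)=Q(w)-2\alpha(w)T(w)+2\varphi(w)B(w)+B(w)\alpha(w^2)+\tfrac14\alpha(v)B(w)^2.$$
Together with (\ref{Q}) this yields
\begin{equation}\label{key}
\tfrac23\,\alpha(w)T(w)=B(w)\bigl(\alpha(w^2)+\tfrac14\alpha(v)B(w)\bigr),\qquad w\in\ker\pi.
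\end{equation}

Suppose that $\alpha$ is nonzero on $\ker\pi$. On this space $B$ has rank $n\ge3$, so it is irreducible and divides $T$. By Lemma~\ref{quadric}, $\Sigma$ is a paraboloid and $T=0$ on $\fa$. Our assumption now gives $\eps'=\eps$, so both triples have the same space $\fa$. By (\ref{BT}), $B'$ divides $T'$ on $\ker\pi$, and Lemma~\ref{quadric} gives $T'=0$ on $\fa$. Then (\ref{BT}) shows that $\alpha$ vanishes on $\fa$, and hence on $\ker\pi$. This is a contradiction.

Thus $\alpha=\beta\pi$ and $v=\beta\cdot1$ for a scalar $\beta$. Now (\ref{key}) reads $\beta B(w)^2=0$, so $\alpha=0$.
\smallskip

c) \emph{The multiplications coincide.} Let $\varphi(x,y)=B(\Phi x,y)$ be the polarization of $\varphi$. Equations (\ref{BT}) with $\alpha=0$ say that
\begin{equation}\label{star}
x*y=xy+\pi(x)\Phi y+\pi(y)\Phi x+\varphi(x,y)1,\qquad x,y\in R.
\end{equation}
For $x,y,z\in\fa$ it follows that
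\begin{equation}\label{assoc}
(x*y)*z-xyz=B(x,y)\Phi z+\varphi(x,y)z+\varphi(xy,z)1.
\end{equation}
The left-hand side is symmetric in $x$ and $z$, and so is the right-hand side. Take an orthonormal basis $\mu_1,\ldots,\mu_n$ of $\fa$ and put $\varphi_{ij}=\varphi(\mu_i,\mu_j)$.

For $(x,y,z)=(\mu_i,\mu_j,\mu_k)$ with distinct $i,j,k$, the symmetry gives $\varphi_{ij}\mu_k-\varphi_{kj}\mu_i\in\C\cdot1$. So $\varphi_{ij}=0$ for $i\ne j$. For $(x,y,z)=(\mu_i,\mu_i,\mu_k)$ with $i\ne k$, it then gives
\begin{equation}\label{iik}
\Phi\mu_k+\varphi_{ii}\mu_k+\varphi(\mu_i^2,\mu_k)1=\varphi(\mu_k\mu_i,\mu_i)1.
\end{equation}
Pairing with $\mu_k$ we get $\varphi_{kk}=-\varphi_{ii}$. For three distinct indices this implies
$$\varphi_{ii}=-\varphi_{jj}=\varphi_{kk}=-\varphi_{ii}.$$
So all $\varphi_{ii}$ vanish, and (\ref{iik}) shows that $\Phi\mu_k=\lambda_k1$ for some scalars $\lambda_k$. Then $\varphi(x,\mu_k)=\lambda_k\pi(x)$ for all $x\in R$, and (\ref{iik}) becomes $2\lambda_k=0$.

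Thus $\Phi$ vanishes on $\fa$. By (\ref{star}), $x*y=xy$ for all $x\in\fa$ and $y\in R$. Since $\fa$ generates $R$, the two multiplications coincide.
\end{proof}

\begin{cor}\label{iso}
Let $N\ge4$. Two triples give affinely equivalent hypersurfaces (or germs) if and only if they are isomorphic. For $\Sigma=\Sigma(R,\eps,\pi)$ one has
$$\iota(\Sigma)=\begin{cases}h(R)+1&\text{if }\pi(\ker d)=0,\\ h(R)&\text{otherwise.}\end{cases}$$
Every affine vector field tangent to $\Sigma$ and vanishing at $1$ generates a group that preserves $\Sigma$.
\end{cor}

\begin{proof}
By homogeneity, an equivalence may be assumed to send $1$ to $1$. It extends to a linear map $g$ with $\eps'\circ g=\eps$, and Proposition~\ref{rigid} applies. The converse is clear.

In particular, the flow of a tangent affine vector field vanishing at $1$ consists of automorphisms of the triple. So the field is a derivation $\delta$ with $\pi\circ\delta\in\C\pi$. Conversely, the flow of such a derivation preserves $\ker\pi$. It also preserves $\eps$, because $R$ has finitely many characters. Hence it preserves $\Sigma$. The dimension of the space of these derivations is given by Lemma~\ref{dual}.
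\end{proof}

We turn to (E3). Two standard facts on affine normals will be used, see \cite[Ch.~II, \S3]{NS}; the same formulas apply in the holomorphic setting. First, the affine normal lines are transversal to the hypersurface and are preserved by affine equivalences. Second, they are all parallel to a vector $\eta$ if and only if the hypersurface is locally the graph, in the direction $\eta$, of a function $F$ with constant nonzero Hessian determinant.

In this situation a tangent affine vector field preserves the direction $\eta$, so it projects to an affine vector field $v$ on the domain of $F$. Since $F$ is not affine, this identifies the tangent affine vector fields with the solutions $v$ of
\begin{equation}\label{sym}
vF=\lambda F+(\text{an affine function}),\qquad\lambda=\text{const}.
\end{equation}

\begin{lemma}\label{parallel}
If $\Sigma=\Sigma(R,\eps,\pi)$ satisfies {\rm(E3)}, then one of the following holds:
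\begin{itemize}
\item[(a)] $R$ is local;
\item[(b)] $R=R_0\times R_1$, where $R_0$ and $R_1$ are local algebras of equal dimension;
\item[(c)] $R\cong\C^{n+2}$, and $\Sigma$ lies in the hypersurface $z_1^n=(z_2\cdots z_{n+1})^2$.
\end{itemize}
Conversely, {\rm(E3)} holds in cases {\rm(a)} and {\rm(b)}.
\end{lemma}

\begin{proof}
Let the normals be parallel to $\eta\in\fm$. By transversality we may assume that $\pi(\eta)=1$. The line $\C\eta$ is preserved by $\exp\fa$, and $\fa$ generates $R$. So there is a character $\chi$ such that
\begin{equation}\label{eta}
\eta\in\fm,\qquad\pi(\eta)=1,\qquad x\eta=\chi(x)\eta\quad\text{for all }x\in R.
\end{equation}

Now let $\eta$ and $\chi$ be any pair satisfying (\ref{eta}). Near $1$ write the points of $\Sigma$ as $1+x+F(x)\eta$ with $x\in\fa$, and let $H$ be the Hessian determinant of $F$. Denote by $\tr a$ the trace of multiplication by $a$ on $R$. For $a\in\fa$ it is also the trace on $\fm$. Multiplication by $\exp a$ induces an affine map $x\mapsto Lx+b$ of $\fa\cong\fm/\C\eta$, with $\det L=e^{\tr a-\chi(a)}$. For small $a$ the invariance of $\Sigma$ gives
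$$F(Lx+b)=e^{\chi(a)}F(x)+(\text{an affine function}).$$
Hence $(\det L)^2H(b)=e^{n\chi(a)}H(0)$. The points $b$ fill a neighbourhood of $0$. So $H$ is constant if and only if $2\tr=(n+2)\chi$ on $\fa$. Since $\tr1=n+2$, this is equivalent to
\begin{equation}\label{trace}
2\tr-(n+2)(\eps+\chi)=c\pi\quad\text{for some }c\in\C.
\end{equation}

Write $R$ as a product of local algebras $R_i$ with characters $\chi_i$. Then $\tr=\sum(\dim R_i)\chi_i$. If $c=0$, the linear independence of characters gives (a) when $\chi=\eps$, and (b) when $\chi\ne\eps$.

If $c\ne0$, then $\pi$ vanishes on the nilradical. So the nilradical lies in the kernel of $B$, and $R\cong\C^{n+2}$. Here $\chi(\eta)\eta=\eta^2\ne0$, whence $\chi\ne\eps$. In the coordinates $z_0=\eps$, $z_1=\chi$, $z_2,\ldots,z_{n+1}$ we have
$$c\pi=-nz_0-nz_1+2(z_2+\ldots+z_{n+1}),$$
and (\ref{logeq}) gives (c).

Conversely, put $\chi=\eps$ in case (a), and let $\chi$ be the character different from $\eps$ in case (b). The socle of the local factor belonging to $\chi$ contains a vector $\eta$ with $\pi(\eta)=1$. It satisfies (\ref{eta}), and (\ref{trace}) holds with $c=0$.
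\end{proof}

\section{The main theorem}

Let $(R,\eps,\pi)$ be a complex triple. Write $R=R_0\times\ldots\times R_m$, where the $R_i$ are local and $\eps$ is the character of $R_0$. The factors are orthogonal with respect to $B$, so they are Gorenstein and $\pi$ is nonzero on each socle. Denote by $e_i$ the unity of $R_i$ and put $c_i=\pi(e_i)$. Then $c_0+\ldots+c_m=0$.

\begin{theorem}\label{E2}
Let $N\ge4$. The hypersurface $\Sigma(R,\eps,\pi)$ has one-dimensional isotropy if and only if one of the following holds:
\begin{enumerate}
\item every $R_i$ belongs to the series $A_k$, and all $c_i$ are zero;
\item one of the $R_i$ belongs to the series $A_{k,l}$, the others belong to the series $A_k$, and not all $c_i$ are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{iso}, the equality $\iota(\Sigma)=1$ implies $h(R)\le1$. We have $h(R)=\sum h(R_i)$. By Lemma~\ref{small}, the factors are as in (1) exactly when $h(R)=0$, and as in (2) exactly when $h(R)=1$. In both cases $\ker d=\langle e_0,\ldots,e_m\rangle$ by Lemma~\ref{normal}. So the condition $\pi(\ker d)=0$ means that all $c_i$ vanish, and Corollary~\ref{iso} gives the result.
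\end{proof}

For odd $N=2r-1$ we write the coordinates on $\K^N$ as $(x,y_0,y)$, where $x=(x_1,\ldots,x_{r-1})$ and $y=(y_1,\ldots,y_{r-1})$.

\begin{theorem}\label{main}
A nondegenerate hypersurface in $\C^N$, $N\ge3$, satisfies {\rm(E1)--(E3)} if and only if it is affinely equivalent to one of the following:
\begin{itemize}
\item[(I)] the Cayley hypersurface $P_N=0$;
\item[(II)] $P_{r-1}(x)+P_{r-1}(y/y_0)=0$;
\item[(III)] $P_{k,l}(x)+P_{r-1}(y/y_0)+\log y_0=0$;
\item[(IV)] $P_{r-1}(x)+P_{k,l}(y/y_0)+\log y_0=0$.
\end{itemize}
In {\rm(II)--(IV)} we require $N=2r-1\ge5$ and $y_0\ne0$. In {\rm(III)} and {\rm(IV)} we require $k+l=r$ and $2\le k\le l$, and all branches of the logarithm are taken. No two of these hypersurfaces are affinely equivalent, even locally.

Thus the Eastwood-Ezhov conjecture holds if $N$ is even or $N=3$. For odd $N\ge5$ it fails, and the number of hypersurfaces is $2\lfloor(N+1)/4\rfloor$.
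\end{theorem}

\begin{proof}
By Theorem~\ref{corr} it suffices to consider $\Sigma=\Sigma(R,\eps,\pi)$. Let $N\ge4$ first. We combine Lemma~\ref{parallel} with Theorem~\ref{E2}.
\smallskip

a) Let $R$ be local. Then $c_0=\pi(1)=0$, so (E2) holds if and only if $R\cong A_{N+1}$. By Lemma~\ref{normal} we may assume that $\pi=\pi_{\rm st}$ on $\fm$, and (\ref{logeq}) becomes (I).
\smallskip

b) Let $R=R_0\times R_1$ with $\dim R_0=\dim R_1=r$. Then $N=2r-1$ and $r\ge3$. Condition (E2) holds in exactly three cases:
\begin{gather*}
(R_0,R_1)\cong(A_r,A_r),\quad c_1=0;\\
(R_0,R_1)\cong(A_{k,l},A_r),\quad c_1\ne0;\qquad(R_0,R_1)\cong(A_r,A_{k,l}),\quad c_1\ne0.
\end{gather*}
In the last two cases rescale $\pi$ so that $c_1=1$. Then use Lemma~\ref{normal} to make $\pi$ standard on the maximal ideals of both factors. This does not change $c_1$. A point of the hyperplane $\{\eps=1\}$ has the form $z=(e_0+x,\ y_0e_1+y)$, with $x$ and $y$ in these maximal ideals. We have
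$$\pi(\log z)=\pi_{\rm st}\bigl(\log(e_0+x)\bigr)+\pi_{\rm st}\bigl(\log(e_1+y/y_0)\bigr)+c_1\log y_0.$$
This gives (II), (III) and (IV).
\smallskip

c) Let $R\cong\C^{n+2}$. Then all factors are $A_1$ and all $c_i$ are nonzero, so (E2) fails.
\smallskip

All the hypersurfaces obtained satisfy (E3), by the converse part of Lemma~\ref{parallel}. Their triples are pairwise non-isomorphic. Indeed, an isomorphism preserves the factor $R_0$, and $l$ is the exponent of the last nonzero power of the maximal ideal of $A_{k,l}$. By Corollary~\ref{iso} the hypersurfaces are pairwise inequivalent. There are $\lfloor r/2\rfloor-1$ pairs $(k,l)$, so for odd $N$ the list has $2\lfloor r/2\rfloor$ members.

Now let $N=3$. We examine the same three cases directly. The paraboloid $x_3=x_1x_2$ has two independent scaling symmetries, so it does not satisfy (E2). In case (c) the surface is a part of this paraboloid.

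In case (a), either $\dim\fm^2=1$, or $R\cong A_4$. In the former situation $\fm^3=0$ and $\Sigma$ is a paraboloid. In the latter $\Sigma$ is the Cayley surface, with $F=x_1x_2-\frac13x_1^3$. A solution of (\ref{sym}) that vanishes at $0$ is linear and multiplies both $x_1x_2$ and $x_1^3$ by $\lambda$. So it is proportional to $x_1\partial_{x_1}+2x_2\partial_{x_2}$, and $\iota(\Sigma)=1$.

In case (b) the surface is $x_1+y_1/y_0+c_1\log y_0=0$. If $c_1=0$, it is a part of the paraboloid. Otherwise it is equivalent to the graph of $F=xy+y\log y$. Let $v=v_1\partial_x+v_2\partial_y$ be a solution of (\ref{sym}) vanishing at $(0,1)$. Comparing the coefficients of $\log y$, we get $v_2=\lambda y$, and so $\lambda=0$ and $v_2=0$. Then $v_1y$ is affine, so $v_1$ is constant and therefore zero. Thus $\iota(\Sigma)=0$.
\end{proof}

{\bf Remark 1.} Theorem~\ref{E2} shows that (E3) cannot be omitted for any $N\ge4$. Every partition of $N+1$ into parts $k_i\ge2$ gives a triple with $R=\prod A_{k_i}$ and all $c_i=0$. Its hypersurface satisfies (E1) and (E2), and it is the Cayley hypersurface only for the partition with one part.

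\section{Real and closed hypersurfaces}

We begin with a direct check of the smallest counterexample, which does not use the classification.

\begin{example}
Let $\Sigma\subset\K^5$ be given by {\rm(\ref{five})}, with $y_0>0$ if $\K=\R$ and $y_0\ne0$ if $\K=\C$. This is the hypersurface {\rm(II)} for $r=3$. It satisfies {\rm(E1)--(E3)} and is not locally equivalent to the Cayley hypersurface.
\end{example}

Let $F$ be the right-hand side of (\ref{five}). The variable $x_2$ occurs only in the term $-y_0x_2$, so the Hessian determinant is $-F_{x_1x_1}F_{y_1y_1}=-1$. This gives nondegeneracy and (E3). The vector fields
$$\partial_{x_1}+x_1\partial_{x_2},\qquad\partial_{x_2}-y_0\partial_{y_2},\qquad y_0\partial_{y_1}+y_1\partial_{y_2},\qquad y_0\partial_{y_0}+y_1\partial_{y_1}+y_2\partial_{y_2}$$
commute and generate a group that is transitive on $\Sigma$. This gives (E1).

Now let $v$ satisfy (\ref{sym}). Comparing the double and the simple poles along $y_0=0$, we get
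$$v(y_0)=\alpha y_0,\qquad v(y_1)=\tfrac12(\lambda+\alpha)y_1+\beta y_0.$$
The remaining terms give
$$v(x_1)=\tfrac12(\lambda-\alpha)x_1+\gamma,\qquad v(x_2)=(\lambda-\alpha)x_2+\gamma x_1+\delta.$$
There are five parameters, so $\iota(\Sigma)=5-4=1$. Finally, the Cayley hypersurface is the graph of a polynomial in the direction of its normals, while $F$ is not a polynomial.

\begin{prop}\label{real}
Over $\R$ the Eastwood-Ezhov conjecture holds for even $N$ and for $N=3$, and fails for every odd $N\ge5$.
\end{prop}

\begin{proof}
Consider a real triple. The isotropy of its hypersurface consists of the operators $X$ with
$$\eps\circ X=0,\qquad X(1)=0,\qquad\pi\bigl(e^{-a}X(e^a)\bigr)=0\quad\text{for all }a\in\fa.$$
These are real linear conditions, so $\iota(\Sigma)$ does not change under complexification. Constancy of the Hessian determinant of an analytic function does not change either. The triples of (II)--(IV) and their vectors $\eta$ are defined over $\R$. So the same equations with $y_0>0$ give real counterexamples.

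Let $N$ be even or $N=3$, and let a real hypersurface satisfy (E1)--(E3). The proof of Theorem~\ref{main} shows that $R\otimes\C\cong\C[t]/(t^{N+1})$. Then $\fm$ is nilpotent and $\dim\fm/\fm^2=1$, so $R\cong\R[t]/(t^{N+1})$. By Lemma~\ref{normal} we may assume that $\pi=\pm\pi_{\rm st}$ on $\fm$. Both signs give the Cayley hypersurface.
\end{proof}

\begin{prop}\label{closed}
Let a nondegenerate hypersurface $\Sigma\subset\K^N$ satisfy {\rm(E1)--(E3)}. If $\Sigma$ is closed in $\K^N$, or if the group in {\rm(E1)} consists of transformations of determinant $1$, then $\Sigma$ is affinely equivalent to the Cayley hypersurface.
\end{prop}

\begin{proof}
Suppose that it is not. By the proofs of Theorem~\ref{main} and Proposition~\ref{real}, the triple (complexified if $\K=\R$) is of type (b). Complex conjugation fixes $\eps$, and hence both characters. So $e_0$, $e_1$ and the socle vector $\eta\in R_1$ with $\pi(\eta)=1$ are defined over $\K$. The element $a=e_1-c_1\eta$ lies in $\fa$, and
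$$\exp(sa)=e_0+e^s(e_1-sc_1\eta).$$
As $s\to-\infty$, these points of $\Sigma$ tend to $e_0$, which is not invertible and so is not in $\Sigma$. Thus $\Sigma$ is not closed. Moreover, multiplication by $\exp(sa)$ has determinant $e^{rs}$, where $r=\dim R_1$.
\end{proof}

A graph over the whole of $\R^n$ is closed, so Proposition~\ref{closed} contains the theorem of Choi and Kim \cite{CK}.

\section{Commutative groups of projective transformations}

Proposition~\ref{rigid} also applies in projective space. For unipotent groups, uniqueness of the action up to equivalence was proved in \cite{Sh} for the quadric, and in \cite{AZ} for all hypersurfaces that are not cones. Arbitrary commutative groups acting on the quadric were studied in \cite{BGT}. The next statement allows any commutative group, and the hypersurface need not be algebraic.

\begin{prop}
Let $\Sigma$ be a germ of a nondegenerate hypersurface in $\PP^N(\C)$, $N\ge4$, that is not contained in a quadric. Then there is at most one connected commutative complex Lie subgroup of $\PGL_{N+1}(\C)$ for which $\Sigma$ is a germ of an orbit.
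\end{prop}

\begin{proof}
Realize the Lie algebra of such a group by traceless matrices and add the scalar matrices. This gives a commutative space $W$ of operators on $\C^{N+1}$. Fix a vector over the base point of $\Sigma$. As in Theorem~\ref{corr}, it identifies $\C^{N+1}$ with the algebra $R$ generated by $W$. Under this identification $W$ becomes the tangent hyperplane $\ker\pi$ to the cone over $\Sigma$, and the form $\pi(xy)$ is nondegenerate. Any character of $R$ completes these data to a triple.

Two groups give two triples on the same vector space, with the same unity and the same germ of the cone. By Proposition~\ref{rigid}, applied to the identity map, their multiplications coincide. The space $W$ consists of the operators of multiplication by the elements of $\ker\pi$, so the two groups have the same Lie algebra.
\end{proof}

\end{document}
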